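\documentclass[a4paper]{amsart}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subset}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Algebraic relations of given degree]{Which dimension forces an algebraic relation of given degree?}
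\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer two questions about rational polynomials of degree at most $d$, $d\ge2$, whose variables are points of $\R^n$.

(1) What is the largest Hausdorff dimension of a compact set on which no such nonzero polynomial vanishes at distinct points?

(2) How large can the set of values of such a polynomial be guaranteed to be, if its variables run over sets of dimension $s$?

M\'ath\'e constructed sets of dimension $n/d$ for the first question. We prove that his construction is optimal for every $n$ and $d$. In the second question the supremum of the dimensions that can be guaranteed is $\min(1,ds/n)$. When $d=2$ or $n$ divides $2d$, we also give a single polynomial whose threshold is exactly $n/d$.
\end{abstract}

\maketitle

\section{Introduction}

A set of positive Lebesgue measure contains a similar copy of every finite set. Large Hausdorff dimension gives much less. By results of Falconer \cite{falconer}, Keleti \cite{keleti} and Maga \cite{maga}, a compact set of full dimension in the line or in the plane can miss all similar copies of a given triple. These patterns are described by linear equations, and nonlinear equations are harder to avoid. For example, Harangi, Keleti, Kiss, Maga, M\'ath\'e, Mattila and Strenner \cite[Theorem 2.4]{angles} showed that every compact subset of $\R^n$ of dimension greater than $\lceil n/2\rceil$ contains a right angle.

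A general theorem of M\'ath\'e \cite{mathe} bounds the cost of avoiding an equation in terms of its degree alone: some compact set of dimension $n/d$ in $\R^n$ avoids all rational polynomial equations of degree at most $d$, in any number of points. It is natural to ask whether a better construction exists.

\begin{question}\label{question}
For given $n$ and $d$, can the dimension $n/d$ in M\'ath\'e's theorem be increased?
\end{question}

Let us make the notions precise.

\begin{defin}
By a \emph{polynomial in $m$ points of $\R^n$} we mean a polynomial $P(x_1,\dots,x_m)$ in the $nm$ coordinates of $x_1,\dots,x_m\in\R^n$. A set $E\su\R^n$ \emph{contains the configuration $P$} if $P(x_1,\dots,x_m)=0$ for some pairwise distinct $x_1,\dots,x_m\in E$.

We call $P$ a \emph{$d$-form} if it is nonzero, homogeneous of degree $d$, has integer coefficients, and does not change when all the points are translated by the same vector.
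\end{defin}

\begin{defin}
Let $\Pol(n,d)$ be the family of nonzero polynomials with rational coefficients and degree at most $d$, in any number of points of $\R^n$. Put
\begin{align*}
D(P)&=\sup\{\dim E: E\su\R^n \text{ is compact and does not contain } P\},\\
D(n,d)&=\sup\{\dim E: E\su\R^n \text{ is compact and contains no } P\in\Pol(n,d)\}.
\end{align*}
\end{defin}

M\'ath\'e's theorem gives $D(n,d)\ge n/d$, and Question~\ref{question} asks if the inequality can be strict. Equality is trivial for $d=1$. It follows from the result on right angles when $d=2$ and $n$ is even. M\'ath\'e \cite[Remark 2.4]{mathe} observed that it also holds when $n=d$, because a set of dimension greater than $1$ in $\R^d$ has $d+1$ points on a hyperplane. Both arguments use plane sections. For $2\le d\le n$ they give
\[
D(n,d)\le\min\big(\lceil n/2\rceil,\ n-d+1\big),
\]
and we know of no better bound in the literature. For fixed $d\ge3$ and large $n$ this leaves the whole range between $n/d$ and $n/2$. For particular polynomials $D(P)$ can be much larger than $n/d$; see \cite[Remark 2.5]{mathe} and the discussion of optimality by Fraser and Pramanik \cite{fraser/pramanik}.

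Our main result (Corollary~\ref{cor:main}) is that
\[
D(n,d)=\frac nd\qquad\text{for all } n\ge1 \text{ and } d\ge1.
\]
More precisely, for every $s>n/d$ we construct a $d$-form that is contained in every Borel subset of $\R^n$ of dimension at least $s$ (Theorem~\ref{thm:zero}). The number of its variables depends on $s$. If $d=2$ or $n$ divides $2d$, a more elementary argument gives one $d$-form that works for all $s>n/d$ (Theorem~\ref{thm:single}). We do not know whether such a form exists for the remaining pairs. Table~\ref{table} lists the configurations.

\begin{table}[h]
\caption{Configurations showing that $D(n,d)=n/d$}
\label{table}
\centering
\begin{tabular}{l | l | l | l}
$n$, $d$ & configuration $P$ & $D(P)$ & \\
\hline
$d=2$, $n$ even & right angle & $=n/d$ & \cite{angles}, \cite{mathe}\\
$n=d$ & $d+1$ points on a hyperplane & $=n/d$ & \cite{mathe}\\
$d=2$ or $n\mid 2d$ & inner product or determinant & $=n/d$ & Theorem~\ref{thm:single}\\
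all $n$, all $d\ge2$ & sum of products & $\le n/d+\eps$ & Theorem~\ref{thm:zero}
\end{tabular}
\end{table}

Below the threshold one can ask for the size of the set of values instead of asking for a zero. Polynomials that increase dimension have been studied extensively on the line, for instance by Raz and Zahl \cite{raz/zahl} and by Orponen and Shmerkin \cite{orponen/shmerkin}. The following quantity measures the best that a given degree allows.

\begin{defin}
For $0<s\le n$ let
\[
V(n,d,s)=\sup_{P\in\Pol(n,d)}\ \inf_{E_1,\dots,E_m}\ \dim P(E_1\times\dots\times E_m),
\]
where $m$ is the number of points in $P$, and the $E_i$ run over the Borel subsets of $\R^n$ of dimension at least $s$.
\end{defin}

We show (Corollary~\ref{cor:values}) that
\[
V(n,d,s)=\min\left(1,\frac{ds}{n}\right)\qquad\text{for all } n\ge 1 \text{ and } d\ge2.
\]

Both formulas rely on a theorem of Orponen, de Saxc\'e and Shmerkin \cite{odss} about products of real numbers, which they used to prove that sums of $d$-fold products from a set of dimension greater than $1/d$ in $\R$ cover an interval. We cannot reduce to this case by projecting the set once. A fixed linear functional is constant on a set of dimension $n-1$, while a generic one would give coefficients that are irrational and depend on the set. Li's Fourier decay theorem in $\R^n$ \cite{li} excludes concentration near hyperplanes by hypothesis, and we have no such hypothesis. Our solution is a polynomial in which every point is projected in many rational directions. The directions are arranged so that, whatever the sets are, some term sees only good projections. The Cauchy--Schwarz inequality then removes all the other terms.

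\begin{notation}
Hausdorff dimension is written as $\dim$, and $B(x,r)$ is a closed ball. We put $e(t)=\exp(2\pi i t)$ and $\widehat\rho(\xi)=\int e(\xi t)\,d\rho(t)$. A Borel probability measure $\mu$ is \emph{$(s,C)$-Frostman} if $\mu(B(x,r))\le Cr^s$ for all $x$ and all $r>0$. If this is required only for $r\ge\de$, we say that $\mu$ is \emph{$(s,C)$-Frostman down to $\de$}. Both properties are preserved by convolution with any probability measure.
\end{notation}

By Frostman's lemma \cite[Theorem 8.8]{mattila}, a Borel set of dimension greater than $s$ contains the compact support of an $(s,C)$-Frostman measure for some $C$. Apart from such standard facts we need the two theorems mentioned above. The first is \cite[Theorem 2.3]{mathe}, applied to the countable family $\Pol(n,d)$.

\begin{thm}[M\'ath\'e]\label{thm:mathe}
For all $n,d\ge1$ there is a compact set $E\su\R^n$ with $\dim E=n/d$ that contains no $P\in\Pol(n,d)$.
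\end{thm}

The second is \cite[Theorem 1.5]{odss}, the sharp form of a theorem of Bourgain \cite{bourgain}.

\begin{thm}[Orponen, de Saxc\'e, Shmerkin]\label{thm:odss}
Let $k\ge2$ and let $s_1,\dots,s_k\in(0,1)$ have sum greater than $1$. There are $\eps,\tau_0>0$ such that the following holds for all sufficiently small $\de>0$. If $\nu_1,\dots,\nu_k$ are probability measures on $[-1,1]$ and each $\nu_j$ is $(s_j,\de^{-\eps})$-Frostman down to $\de$, then
\[
\left|\int e(\de^{-1}t_1\cdots t_k)\,d\nu_1(t_1)\cdots d\nu_k(t_k)\right|\le\de^{\tau_0}.
\]
\end{thm}

The hypothesis in \cite{odss} is that the $s_j$-energy of $\nu_j$, smoothed at scale $\de$, is at most $\de^{-\eps}$. For a measure that is $(s_j,C)$-Frostman down to $\de$ this energy is $O(C\log(1/\de))$, so the version above follows by halving $\eps$.

\section{Finding a singular matrix}
\label{sec:single}

We first treat the cases in which one polynomial suffices. This section does not use Theorem~\ref{thm:odss}, and the later sections do not depend on it.

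We look for chords of a product set that are parallel to a generic subspace. The following lemma is proved by the usual energy argument for projections and sections, with an extra step to keep all the points distinct.

\begin{lemma}\label{lem:chord}
Let $\pi\colon(\R^n)^k\to\R^f$ be a random linear map of norm at most $1$ such that
\begin{equation}\label{eq:trans}
\Prob\big(|\pi(w)|\le h\big)\le C_0\,(h/|w|)^f\qquad(w\ne0,\ h>0).
\end{equation}
Suppose that the compact set $E\su\R^n$ carries an $(s,C)$-Frostman measure $\mu$, where $ks>f$. Then almost surely there are $z,z'\in E^k$ with $\pi(z)=\pi(z')$ such that the $2k$ points of $E$ that make up $z$ and $z'$ are pairwise distinct.
\end{lemma}

\begin{proof}
The measure $\nu=\mu^k$ is $(ks,C^k)$-Frostman, so $|z-z'|^{-f}$ is integrable with respect to $\nu\times\nu$. For a Borel set $A\su E^k\times E^k$ and $0<h\le1$ put
\[
m_h(\pi,A)=h^{-f}\,(\nu\times\nu)\{(z,z')\in A: |\pi(z-z')|\le h\}.
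\]
The set $\pi(E^k)$ lies in a fixed ball, which can be split into $O(h^{-f})$ parts of diameter at most $h$. By the Cauchy--Schwarz inequality there is a $c>0$ such that $m_h(\pi,E^k\times E^k)\ge c$ for all $\pi$ and $h$.

Let $A_r$ be the set of pairs $(z,z')$ in which two of the $2k$ points are at distance less than $r$. Fatou's lemma and \eqref{eq:trans} give
\[
\int\liminf_{h\to0}m_h(\pi,A_r)\,d\Prob(\pi)\le C_0\iint_{A_r}|z-z'|^{-f}\,d\nu(z)\,d\nu(z').
\]
As $\mu$ has no atoms, the right-hand side tends to $0$ with $r$. Hence almost surely there are $r>0$ and a sequence $h_i\to0$ with $m_{h_i}(\pi,A_r)<c$. For each $i$, some pair outside $A_r$ then satisfies $|\pi(z-z')|\le h_i$. The complement of $A_r$ in $E^k\times E^k$ is compact, and any limit point of these pairs has the required properties.
\end{proof}

For $d=2$ we use a generic subspace together with its orthogonal complement, as in \cite[Theorem 2.4]{angles}. In the other case we use a generic real or complex hyperplane, as Edgar and Miller \cite{edgar/miller} did in their work on Borel subrings, and we eliminate its coefficients by a determinant, as in \cite[Remark 2.4]{mathe}.

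\begin{thm}\label{thm:single}
Let $d\ge2$. If $d=2$ or $n$ divides $2d$, then there is a $d$-form $P$ that is contained in every Borel set $E\su\R^n$ with $\dim E>n/d$. Thus $D(P)=n/d$.
\end{thm}

\begin{proof}
Take an $(s,C)$-Frostman measure on $E$ with $s>n/d$, and disjoint compact sets $E_1,\dots,E_d\su E$ of positive measure. The normalized restrictions to these sets are Frostman measures with the same exponent.

Suppose first that $d=2$. Let $k=2$, $f=n$, and let $\pi$ be the orthogonal projection onto a uniformly random $n$-dimensional subspace $W$ of $(\R^n)^2$. Then \eqref{eq:trans} holds by \cite[Lemma 3.11]{mattila}. Since $W^\perp$ is also uniformly distributed, Lemma~\ref{lem:chord} gives a subspace $W$ and $z_i,z_i'\in E_i^2$ with $z_1-z_1'\in W^\perp$ and $z_2-z_2'\in W$. The eight points involved are distinct, so $E$ contains the configuration
\[
P=\ip{z_1-z_1'}{z_2-z_2'}.
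\]

Now let $\F$ be $\R$ or $\C$, let $f$ be its real dimension, and suppose that $k=fd/n$ is an integer. If $n$ divides $2d$, we can always take $\F=\C$. Identify $(\R^n)^k$ with $\F^d$ by listing the coordinates, paired into real and imaginary parts in the complex case. Let $\pi(z)=\sum_{j=1}^d t_jz^{(j)}$, where $z^{(j)}$ are the coordinates of $z\in\F^d$ and $t$ is a uniformly random unit vector of $\F^d$. Then $|\pi(w)|/|w|$ is distributed as the length of the projection of a random unit vector of $\R^{fd}$ onto $\R^f$, so \eqref{eq:trans} holds again. Also $ks>f$. Therefore we can choose one $\pi$ for which the conclusion of Lemma~\ref{lem:chord} holds for all of $E_1,\dots,E_d$. We get $z_i,z_i'\in E_i^k$, made up of $2dk$ distinct points, such that the $d$ vectors $z_i-z_i'$ lie in the hyperplane $\ker\pi$ of $\F^d$. So $E$ contains the configuration
\[
P=\operatorname{Re}\det\big(z_1-z_1',\dots,z_d-z_d'\big).
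\]

In both cases $D(P)\ge n/d$ by Theorem~\ref{thm:mathe}.
\end{proof}

In particular, on the line and in the plane a single polynomial is enough for every degree.

\section{A multilinear construction}
\label{sec:construction}

From now on $n\ge1$ and $d\ge2$ are arbitrary. We build a polynomial of degree $d$ that sends any product of Frostman measures to a measure with small Fourier transform.

\begin{defin}\label{def:Q}
For a positive integer $L$ let
\[
v_l=\frac{(1,l,l^2,\dots,l^{n-1})}{2n(2L)^{n-1}}\in\R^n\qquad(l=2,\dots,2L).
\]
In the $dL$ variables $x_{i,a}\in\R^n$ $(1\le i\le d,\ 1\le a\le L)$ we define
\[
Q_L=\sum_{a=1}^L\sum_{c=1}^L\ \ip{v_{a+c}}{x_{1,c}}\prod_{i=2}^d\ip{v_{a+c}}{x_{i,a}}.
\]
The $L^2$ summands are the \emph{terms} of $Q_L$, and $v_{a+c}$ is the \emph{direction} of the term with indices $a,c$.
\end{defin}

The vectors $v_l$ are rational and have length at most $1/2$. By the Vandermonde determinant, any $n$ of them are linearly independent. We need two properties of the terms.

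\begin{lemma}\label{lem:terms}
\begin{itemize}
\item[(i)] No term involves all the $d$ variables of another term.
\item[(ii)] Suppose that at most $b$ directions are forbidden for each variable, and that $L>db$. Then there is a term whose direction is not forbidden for any of its variables.
\end{itemize}
\end{lemma}

\begin{proof}
The variables $x_{1,c}$ and $x_{2,a}$ determine $c$ and $a$, which gives (i). The terms involving a given variable have different directions. So each variable rules out at most $b$ terms, and altogether at most $dLb<L^2$ terms are ruled out.
\end{proof}

A Frostman measure may have bad projections in directions that depend both on the scale and on the location. The next lemma says that after cutting the measure into pieces, the number of bad directions of each piece is bounded independently of $L$.

\begin{lemma}\label{lem:proj}
Let $0<\si<1$ and $C\ge1$, and let $L$ and $M$ be positive integers. The following holds for all sufficiently small $\de>0$. For every $(n\si,C)$-Frostman measure $\mu$ on $\R^n$ there are finitely many disjoint Borel sets of positive measure, called pieces, such that
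\begin{itemize}
\item[(i)] the complement of their union has measure at most $\de^{1/(2M)}$;
\item[(ii)] for each piece $F$, and for all but at most $(n-1)M$ values of $l\in\{2,\dots,2L\}$, the image of $\mu|_F/\mu(F)$ under $x\mapsto\ip{v_l}{x}$ is $(\si,\de^{-4/M})$-Frostman down to $\de$.
\end{itemize}
\end{lemma}

\begin{proof}
Implied constants may depend on $n,\si,C,L,M$. Put $\eta=1/M$ and $r_j=\de^{j\eta}$ for $j=1,\dots,M$. By an $(l,j)$-slab we mean a set
\[
\{x: qr_j\le\ip{v_l}{x}<(q+1)r_j\},\qquad q\in\Z.
\]
Call it heavy if its measure exceeds $\de^{-\eta}r_j^{\si}$. There are at most $\de^{\eta}r_j^{-\si}$ heavy $(l,j)$-slabs. Let $H_{l,j}$ be their union.

Fix $j$ and distinct $l_1,\dots,l_n$. If we choose one $(l_i,j)$-slab for each $i$, their intersection has diameter $O(r_j)$, hence measure $O(r_j^{n\si})$. Therefore
\[
\mu(H_{l_1,j}\cap\dots\cap H_{l_n,j})=O\big((\de^{\eta}r_j^{-\si})^n\,r_j^{n\si}\big)=O(\de^{\eta}).
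\]
Remove these intersections for all $j$ and all distinct $l_1,\dots,l_n$. For every remaining point $x$ the set
\[
\Lambda(x)=\{l: x\in H_{l,j}\text{ for some }j\}
\]
has at most $(n-1)M$ elements. Divide the remaining points into at most $2^{2L}$ classes according to $\Lambda(x)$. The pieces are the classes of measure at least $\de^{\eta}$. We have lost a set of measure $O(\de^\eta)$, so (i) holds for small $\de$.

Let $F$ be a piece, and let $l$ be outside the common value of $\Lambda$ on $F$. Then no $(l,j)$-slab meeting $F$ is heavy. Let $\nu$ be the image measure in (ii). If $\de\le r\le r_1$, choose $j$ with $r\le r_j\le\de^{-\eta}r$. The preimage of an interval $B(t,r)$ is covered by three $(l,j)$-slabs, so for small $\de$
\[
\nu(B(t,r))\le\frac{3\de^{-\eta}r_j^\si}{\mu(F)}\le3\de^{-3\eta}r^\si\le\de^{-4\eta}r^\si.
\]
If $r>r_1$, then $\de^{-4\eta}r^\si\ge1$ and there is nothing to prove.
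\end{proof}

To isolate one term we use the well-known box norm inequality (see \cite{bns} and \cite{gowers}). We include the short proof of the case we need.

\begin{lemma}\label{lem:box}
Let $(X_i,\mu_i)$, $1\le i\le k$, be probability spaces with product measure $\mu$, and let $f_i\colon X_i\to\R$ be measurable. Let $b_1,\dots,b_k$ be measurable functions on the product such that $|b_i|\le1$ and $b_i$ does not depend on the $i$th coordinate. Then
\[
\left|\int e\Big(\prod_{i=1}^k f_i(y_i)\Big)\prod_{i=1}^k b_i(y)\,d\mu(y)\right|^{2^k}
\le\iint e\Big(\prod_{i=1}^k\big(f_i(y_i)-f_i(y_i')\big)\Big)\,d\mu(y)\,d\mu(y').
\]
\end{lemma}

\begin{proof}
For $k=1$ the function $b_1$ is constant and the claim is clear. Let $k\ge2$, and denote the integral on the left by $I$. The Cauchy--Schwarz inequality in $y_1,\dots,y_{k-1}$ removes $b_k$ and gives
\[
|I|^2\le\iint|I(y_k,y_k')|\,d\mu_k(y_k)\,d\mu_k(y_k').
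\]
Here $I(y_k,y_k')$ is an integral of the same kind in $k-1$ variables, with $f_1$ multiplied by $f_k(y_k)-f_k(y_k')$ and $b_i$ replaced by $b_i(\cdot,y_k)\overline{b_i(\cdot,y_k')}$. Raise both sides to the power $2^{k-1}$, and use Jensen's inequality and induction.
\end{proof}

We can now prove the main estimate. Part (a) bounds the Fourier transform at every large frequency when the dimension is above $n/d$. Part (b) gives a bound on average for smaller dimensions.

\begin{prop}\label{prop:decay}
Let $0<\si<1$ and $0\le\be<1$ satisfy $d\si+\be>1$. There are $L$ and $\tau>0$, depending only on $n,d,\si,\be$, with the following property. Let $\mu_{i,a}$ be $(n\si,C)$-Frostman measures on $B(0,1)\su\R^n$, let $\rho$ be the image of their product under $Q_L$, and let $R$ be large enough in terms of $n,d,\si,\be,C$.
\begin{itemize}
\item[(a)] If $\be=0$, then $|\widehat\rho(R)|\le R^{-\tau}$.
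\item[(b)] If $\be>0$, then
\[
\int|\widehat\rho(\xi_0+Rt)|\,d\lambda(t)\le R^{-\tau}
\]
for every $\xi_0\in\R$ and every probability measure $\lambda$ on $[0,1]$ that is $(\be,5)$-Frostman down to $1/R$.
\end{itemize}
\end{prop}

\begin{proof}
Take $\eps$ and $\tau_0$ from Theorem~\ref{thm:odss}, for the $d$ exponents $\si,\dots,\si$ in case (a) and for the $d+1$ exponents $\be,\si,\dots,\si$ in case (b). Choose an integer $M\ge4/\eps$, and put
\[
L=d(n-1)M+1,\qquad \tau=\frac12\min\left(\frac1{2M},\frac{\tau_0}{2^{d+1}}\right),\qquad\de=\frac1R.
\]

Apply Lemma~\ref{lem:proj} to each $\mu_{i,a}$. Apart from a measure of total mass at most $dL\de^{1/(2M)}$, the product of the $\mu_{i,a}$ is a combination of products of normalized pieces, with nonnegative weights of sum at most $1$. So it suffices to prove the bound $\de^{\tau_0/2^{d+1}}$, in place of $R^{-\tau}$, when every $\mu_{i,a}$ is replaced by its normalized restriction to one piece. We make this replacement.

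For each variable, forbid the at most $(n-1)M$ exceptional directions of its piece. By Lemma~\ref{lem:terms}(ii) there is a term, with direction $v$ and variables $y_1,\dots,y_d$, such that the distribution of each $\ip{v}{y_i}$ is $(\si,\de^{-\eps})$-Frostman down to $\de$. Let $\nu_i$ be the distribution of $\ip{v}{y_i-y_i'}$, where $y_i'$ is an independent copy of $y_i$. It has the same Frostman property, and it is supported in $[-1,1]$.

Fix the values of all variables other than $y_1,\dots,y_d$. The bounds below are uniform in these values, so at the end we may integrate over them. By Lemma~\ref{lem:terms}(i) we can write
\[
Q_L=\prod_{i=1}^d\ip{v}{y_i}+\sum_{i=1}^d g_i,
\]
where $g_i$ does not depend on $y_i$. Let $\mu$ be the distribution of $y=(y_1,\dots,y_d)$.

In case (a) we use Lemma~\ref{lem:box} with $b_i=e(Rg_i)$, and then Theorem~\ref{thm:odss}. This gives
\[
\left|\int e(RQ_L)\,d\mu\right|^{2^d}\le\int e(Rt_1\cdots t_d)\,d\nu_1(t_1)\cdots d\nu_d(t_d)\le\de^{\tau_0},
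\]
as required.

In case (b) choose a measurable function $u$ with $|u|=1$ and $u(t)\widehat\rho(\xi_0+Rt)=|\widehat\rho(\xi_0+Rt)|$. We have to bound
\[
J=\iint u(t)\,e\big((\xi_0+Rt)Q_L\big)\,d\mu(y)\,d\lambda(t).
\]
The integrand equals
\[
e\Big(Rt\prod_{i=1}^d\ip{v}{y_i}\Big)\cdot e(\xi_0Q_L)\cdot u(t)\cdot\prod_{i=1}^d e(Rtg_i).
\]
The factor $e(\xi_0Q_L)$ does not depend on $t$, the factor $u(t)$ does not depend on $y_1$, and $e(Rtg_i)$ does not depend on $y_i$. So Lemma~\ref{lem:box} applies in the $d+1$ variables $t,y_1,\dots,y_d$. Let $\nu_0$ be the distribution of $t-t'$ under $\lambda\times\lambda$. It is supported in $[-1,1]$ and is $(\be,5)$-Frostman down to $\de$. As $5\le\de^{-\eps}$ for large $R$, we obtain
\[
|J|^{2^{d+1}}\le\int e(Rt_0t_1\cdots t_d)\,d\nu_0(t_0)\cdots d\nu_d(t_d)\le\de^{\tau_0}.\qedhere
\]
\end{proof}

\section{Finding a configuration of given degree}
\label{sec:main}

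Our configurations are alternating sums of copies of $Q_L$. For an even positive integer $p$ let
\begin{equation}\label{eq:P}
P_{L,p}=\sum_{j=1}^p(-1)^j\,Q_L(u_j-w_j),\qquad u_j,w_j\in(\R^n)^{dL}.
\end{equation}
This is a polynomial in $m=2dLp$ points of $\R^n$. We call the $2dL$ points of $u_j$ and $w_j$ the \emph{$j$th block}. A suitable positive integer multiple of $P_{L,p}$ is a $d$-form. Such a factor does not affect any statement below, so we ignore it.

Both theorems of this section start in the same way. Let $E_1,\dots,E_m\su\R^n$ be Borel sets of dimension greater than $n\si$. We choose the $m$ points independently, the $i$th one according to an $(n\si,C)$-Frostman measure with compact support in $E_i$. Since $P_{L,p}$ is homogeneous, we may rescale all the sets by a common factor, and assume that these supports lie in $B(0,1/2)$. The $dL$ components of $u_j-w_j$ are then independent, and their distributions are $(n\si,C)$-Frostman measures on $B(0,1)$. So the distribution $\rho_j$ of $Q_L(u_j-w_j)$ is of the kind considered in Proposition~\ref{prop:decay}. The distribution $\omega$ of $P_{L,p}$ has compact support contained in $P_{L,p}(E_1\times\dots\times E_m)$, and
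\begin{equation}\label{eq:omega}
\widehat\omega(\xi)=\prod_{j=1}^p\widehat{\rho_j}\big((-1)^j\xi\big).
\end{equation}

\begin{thm}\label{thm:zero}
Let $d\ge2$ and $n/d<s\le n$. There is a $d$-form $P$, in some number $m$ of points of $\R^n$, with the following properties.
\begin{itemize}
\item[(i)] If $E_1,\dots,E_m\su\R^n$ are Borel sets of dimension at least $s$, then $P(E_1\times\dots\times E_m)$ has nonempty interior.
\item[(ii)] Every Borel set $E\su\R^n$ of dimension at least $s$ contains the configuration $P$.
\end{itemize}
\end{thm}

\begin{proof}
Fix $\si$ with $1/d<\si<s/n$. Take $L$ and $\tau$ from Proposition~\ref{prop:decay} with $\be=0$, choose an even $p$ with $(p-2)\tau>1$, and let $P=P_{L,p}$. These choices depend only on $n$, $d$ and $s$.

By Proposition~\ref{prop:decay}(a) we have $|\widehat{\rho_j}(\xi)|\le|\xi|^{-\tau}$ for large $|\xi|$. By \eqref{eq:omega} the function $\widehat\omega$ is integrable, so $\omega$ has a continuous density $g$. The nonempty open set $\{g>0\}$ lies in the support of $\omega$. This proves (i).

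For (ii) we use the same measure on $E$ for all the $m$ points, which we now denote by $x_1,\dots,x_m$. Then all the $\rho_j$ are equal to one measure $\rho$. Half of the signs in \eqref{eq:P} are negative, so $\widehat\omega=|\widehat\rho|^p$ and
\[
g(0)=\int|\widehat\rho(\xi)|^p\,d\xi>0.
\]
Hence for all sufficiently small $h>0$
\begin{equation}\label{eq:lower}
\Prob(|P|\le h)\ge h\,g(0).
\end{equation}

We show that tuples with two nearby points cannot account for this probability. The sum of any $p-2$ of the summands in \eqref{eq:P} has a density bounded by $A=\int|\widehat\rho|^{p-2}<\infty$. Given $i\ne i'$, condition on two blocks that together include $x_i$ and $x_{i'}$. We get
\[
\Prob\big(|P|\le h,\ |x_i-x_{i'}|<r\big)\le2hA\cdot\Prob(|x_i-x_{i'}|<r)\le2hA\,Cr^{n\si}.
\]
Choose $r>0$ with $m^2ACr^{n\si}<g(0)$. Sum the last estimate over the $\binom m2$ pairs and compare with \eqref{eq:lower}. We find that for every small $h$ the compact set
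\[
\{(x_1,\dots,x_m)\in K^m: |x_i-x_{i'}|\ge r\text{ whenever }i\ne i'\}
\]
has a point at which $|P|\le h$, where $K\su E$ is the support of our measure. As $r$ does not depend on $h$, the polynomial $P$ has a zero in this set.
\end{proof}

This answers Question~\ref{question}.

\begin{cor}\label{cor:main}
For all $n,d\ge1$ we have $D(n,d)=n/d$. Every Borel subset of $\R^n$ of dimension greater than $n/d$ contains some $P\in\Pol(n,d)$, and this fails for a compact set of dimension exactly $n/d$.
\end{cor}

\begin{proof}
For $d=1$ there are no sets of dimension greater than $n/d$. For $d\ge2$ apply Theorem~\ref{thm:zero}(ii) with $s=\dim E$. The last assertion is Theorem~\ref{thm:mathe}.
\end{proof}

We turn to sets of smaller dimension. Here the Fourier transform need not decay, but we can show that it is rarely large.

\begin{thm}\label{thm:values}
Let $d\ge2$, $0<s\le n$ and $0<t<\min(1,ds/n)$. There is a $d$-form $P$, in some number $m$ of points of $\R^n$, such that
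\[
\dim P(E_1\times\dots\times E_m)\ge t
\]
for all Borel sets $E_1,\dots,E_m\su\R^n$ of dimension at least $s$.
\end{thm}

\begin{proof}
Fix $\si$ with $t/d<\si<s/n$, and then $\be$ and $\ga$ with
\[
\max(0,1-d\si)<\be<\ga<1-t.
\]
Take $L$ and $\tau$ from Proposition~\ref{prop:decay}. Put $\kappa=\tau(\ga-\be)$, choose an even $p\ge1/\kappa$, and let $P=P_{L,p}$.

Fix $j$, and let $N$ be a large power of $2$. From each interval $[q,q+1)$, $q=0,\dots,N-1$, select one point $\xi$ with $|\widehat{\rho_j}(\xi)|>N^{-\kappa}$, if there is such a point. Let $S$ be the set of selected points. We claim that $\#S<N^\ga$.

Otherwise Lemma~\ref{lem:extract} of the Appendix gives $\xi_0$, a number $R\ge N^{\ga-\be}$, and a probability measure $\lambda$ on $[0,1]$ that is $(\be,5)$-Frostman down to $1/R$, such that $\xi_0+R\theta\in S$ for every $\theta$ in the support of $\lambda$. If $N$ is large enough, Proposition~\ref{prop:decay}(b) yields
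\[
N^{-\kappa}<\int|\widehat{\rho_j}(\xi_0+R\theta)|\,d\lambda(\theta)\le R^{-\tau}\le N^{-\kappa},
\]
a contradiction.

It follows from the claim that
\[
\int_0^N|\widehat{\rho_j}(\xi)|^p\,d\xi\le N^\ga+N^{1-p\kappa}\le2N^\ga
\]
for every $j$. By \eqref{eq:omega} and H\"older's inequality,
\[
\int_{-N}^N|\widehat\omega(\xi)|^2\,d\xi\le2\int_0^N\prod_{j=1}^p|\widehat{\rho_j}(\xi)|\,d\xi\le4N^\ga.
\]
Since $\ga+t-1<0$, summing over the powers of $2$ gives $\int|\widehat\omega(\xi)|^2|\xi|^{t-1}\,d\xi<\infty$. Thus $\omega$ has finite $t$-energy, and its support has dimension at least $t$ \cite[Lemma 12.12 and Theorem 8.7]{mattila}.
\end{proof}

\begin{cor}\label{cor:values}
If $d\ge2$ and $0<s\le n$, then $V(n,d,s)=\min(1,ds/n)$.
\end{cor}

\begin{proof}
The lower bound is Theorem~\ref{thm:values}. The upper bound is trivial for $s\ge n/d$, and it is given by Proposition~\ref{prop:lattice} of the Appendix for $s<n/d$.
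\end{proof}

\begin{rem}
The assumption $d\ge2$ is necessary here. A linear polynomial is constant on a suitable product of hyperplanes, so $V(n,1,s)=0$ for $s\le n-1$.
\end{rem}

We also get a statement about additive groups. For $n=1$ its second half was proved in \cite{odss}.

\begin{cor}
Let $d\ge2$ and let $E\su\R^n$ be a nonempty Borel set. Let $G$ be the additive group generated by the products of $d$ numbers, each of which is a coordinate of a point of $E$. Then $\dim G\ge\min(1,d\dim E/n)$, and $G=\R$ if $\dim E>n/d$.
\end{cor}

\begin{proof}
The values of a $d$-form at points of $E$ belong to $G$. Now use Theorems~\ref{thm:values} and \ref{thm:zero}(i), and the fact that a subgroup of $\R$ with nonempty interior is $\R$.
\end{proof}

Our proof gives no explicit bound on the number of points in Theorem~\ref{thm:zero}, because the exponents in Theorem~\ref{thm:odss} are not explicit. It shows that the infimum of $D(P)$ over $\Pol(n,d)$ is $n/d$, but outside the cases of Theorem~\ref{thm:single} it does not show that the infimum is attained. The case $n=4$, $d=3$ of the following question is already open.

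\begin{question}
Is there, for every $n$ and $d$, a single $P\in\Pol(n,d)$ with $D(P)=n/d$?
\end{question}

\section{Appendix}

\subsection{From many points to a Frostman measure}

In the proof of Theorem~\ref{thm:values} we used that a large separated set is well spread inside some long interval. Statements of this type appear in \cite[Lemma 4.4 and the proof of Theorem 5.6]{angles}, and as there, the proof is an extremal choice.

\begin{lemma}\label{lem:extract}
Let $0<\be<\ga\le1$, and let $N$ be a power of $2$. Suppose that $S\su[0,N)$ has at least $N^\ga$ points, at most one in each interval $[q,q+1)$, $q\in\Z$. Then there is an interval $I=[\xi_0,\xi_0+R)$ meeting $S$, with $R\ge N^{\ga-\be}$, such that the uniform probability measure $\lambda$ on $\{(\xi-\xi_0)/R:\xi\in S\cap I\}$ is $(\be,5)$-Frostman down to $1/R$.
\end{lemma}

\begin{proof}
Among the dyadic intervals $J\su[0,N)$ of length $|J|\ge1$, let $I$ be one for which $\#(S\cap J)/|J|^\be$ is largest. Comparison with $J=[0,N)$ gives
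\[
R\ge\#(S\cap I)\ge\frac{\#(S\cap I)}{R^\be}\ge N^{\ga-\be}.
\]
Comparison with the dyadic subintervals of $I$ shows that every dyadic interval of length $\ell\in[1/R,1]$ has $\lambda$-measure at most $\ell^\be$. If $1/R\le r\le1$, we can choose such an $\ell$ with $r/2<\ell\le r$. An interval of radius $r$ meets at most five dyadic intervals of length $\ell$, so its measure is at most $5r^\be$. For $r>1$ this bound is trivial.
\end{proof}

\subsection{A lattice example}

For completeness we give the classical example behind the upper bound in Corollary~\ref{cor:values}. The same sets are used in \cite{mathe} and \cite{odss}.

\begin{prop}\label{prop:lattice}
Let $0<s<n/d$. There is a compact set $E\su\R^n$ with $\dim E\ge s$ such that $\dim P(E\times\dots\times E)\le ds/n$ for every $P\in\Pol(n,d)$.
\end{prop}

\begin{proof}
If the integers $q_i$ increase fast enough, the set
\[
H=\{x\in[0,1]:\operatorname{dist}(x,q_i^{-1}\Z)\le q_i^{-n/s}\text{ for every }i\}
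\]
has dimension $s/n$ \cite[Theorem 8.15]{falconerbook}. So $E=H^n$ has dimension at least $s$.

Let $P\in\Pol(n,d)$. We may assume that its coefficients are integers. Then $P$ maps points with coordinates in $q_i^{-1}\Z$ into $q_i^{-d}\Z$. It is also bounded and Lipschitz on the unit cube. Hence for every $i$ the set $P(E\times\dots\times E)$ is covered by $O(q_i^d)$ intervals of length $O(q_i^{-n/s})$, and its dimension is at most $ds/n$.
\end{proof}

\end{document}
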